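\documentclass{amsart}

\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}

\newcommand{\al}{\alpha}
\newcommand{\Nz}{\mathbb{N}_0}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\bm}{{\boldsymbol{m}}}
\newcommand{\bk}{{\boldsymbol{k}}}
\newcommand{\bt}{{\boldsymbol{t}}}
\newcommand{\ba}{{\boldsymbol{a}}}
\newcommand{\by}{{\boldsymbol{y}}}
\newcommand{\bC}{{\boldsymbol{C}}}
\newcommand{\bQ}{{\boldsymbol{Q}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}

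\title{Exceptional Gegenbauer polynomials via a single linear system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the main result of Garc\'ia-Ferrero, G\'omez-Ullate,
Milson and Munday on exceptional Gegenbauer polynomials of the second kind: the
eigenvalue equation, the finiteness of the set of missing degrees, the exact range
of admissible parameters, the norms, and completeness. Everything is derived from
the linear system that defines the polynomials, with no Darboux transformations,
no induction and no spectral theory.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A family of classical orthogonal polynomials is both a basis of a weighted
$\rL^2$ space and a set of eigenfunctions of a second-order differential operator.
Exceptional orthogonal polynomials \cite{GKM09} keep these two properties, but may
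skip finitely many degrees. Garc\'ia-Ferrero, G\'omez-Ullate, Milson and Munday
\cite{GGMM} showed that, within this larger class, the Gegenbauer polynomials of
half-integer parameter admit isospectral deformations with any number of real
parameters. They called the resulting families \emph{exceptional Gegenbauer
polynomials of the second kind}.

These polynomials are defined by a linear system
\[ \cR\,\bQ=\tau\,\bC,\qquad \tau=\det\cR, \]
where $\bC$ is a vector of classical polynomials and $\cR$ is built from their
incomplete inner products. The proof of the main result in
\cite[Theorems 5.1 and 5.2]{GGMM} takes a longer route. It develops confluent
Darboux transformations, analyses one such transformation under a provisional
rationality assumption, iterates, and then identifies the outcome with the
determinantal formulas. Completeness comes from a computation with
distributional kernels, and the missing degrees from a further induction.

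This suggests a question: \emph{can the whole result be read off from the linear
system itself?} We show that it can. The proof rests on four observations.
\begin{enumerate}
\item Adding an index whose parameter is zero does not change the family. Hence
  any finitely many of its members are entries of a single vector $\bQ$.
\item The derivative $\bQ'$ solves the same system, with $\bC'$ in place of $\bC$.
  One more differentiation gives the eigenvalue equation.
\item One integration expresses any polynomial multiple of $\tau^2$ as a finite
  combination of the new polynomials. This settles both the missing degrees and
  completeness.
\item The deformation adds a constant diagonal matrix to the inverse of a Gram
  matrix. This gives the admissible parameters, orthogonality and the norms
  together.
\end{enumerate}
Besides the standard properties of the Gegenbauer polynomials, we use only
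Cramer's rule and the formulas for the derivative of a determinant and of an
inverse matrix.

Section~\ref{sec:Gegen} recalls the definitions and gives a criterion for a family
of eigenpolynomials to be exceptional. Section~\ref{sec:xgegen} states and proves
the two theorems, and Section~\ref{sec:example} illustrates the argument on an
example.

Several ingredients have a long history. The linear system is a Gel'fand--Levitan
equation with a kernel of finite rank \cite{GL51,AM80,PT87}. Checking a
differential equation directly on such a system is a classical device
\cite{KM56}, and a matrix identity of the type \eqref{eq:lagrange} below is the
basis of Sakhnovich's version of the Darboux transformation \cite{Sa16}. Gesztesy
and Teschl \cite{GT96} give the spectral theory of the double commutation method,
including its transformation operator; Proposition~\ref{prop:span} amounts to
inverting such an operator on polynomials. Odake and Sasaki \cite{OS13} derive
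determinantal formulas for Schr\"odinger operators by induction, and compute inner
products by differentiating an inverse matrix, as we do in
Proposition~\ref{prop:gram}. The idea of deducing completeness from the multiples
of $\tau^2$ is taken from the exceptional Hermite case, where the required
inclusion was proved through trivial monodromy in \cite{GGM19} and, as reported
there, by Dur\'an through duality.

As for the polynomials themselves, the Legendre case was treated in \cite{GFGM21}
by the same method as in \cite{GGMM}, and the families belong to the general
classification of \cite{GFGM24}. Dur\'an \cite{Du21} constructs exceptional Jacobi
polynomials with continuous parameters as limits of exceptional Hahn polynomials.
The theorems below are those of \cite{GGMM}. Our contribution is the direct proof,
which does not rely on any result of the works just mentioned.

\subsection*{Notation}
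We write $\Nz=\{0,1,2,\dots\}$ and $I=[-1,1]$. A parameter $\al\in\Nz+\frac12$ is
fixed throughout and is omitted from the notation. A prime, or $D$, denotes
differentiation in $z$. Bold letters are tuples, treated as column vectors, on
which differential operators act entry by entry. Calligraphic letters are
matrices, $\cI$ is the identity, and $\top$ denotes transposition. Inequalities
between symmetric matrices refer to their quadratic forms.

\section{Exceptional Gegenbauer operators and polynomials}
\label{sec:Gegen}

Consider the polynomials
\[ p:=1-z^2,\qquad W:=p^{\al-\frac12},\qquad P:=pW, \]
and the classical Gegenbauer operator
\[ Ty:=py''-(2\al+1)zy'=W^{-1}(Py')'. \]
We need the following facts about the Gegenbauer polynomials $C_i$, $i\in\Nz$
\cite[\S\S3.1, 4.7]{Sz}. They have degree $i$, they do not vanish at $z=-1$, they
are complete in $\rL^2(I,W)$, and
\begin{alignat*}{2}
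  TC_i&=\lambda_iC_i, &\qquad \lambda_i&:=-i(i+2\al),\\
  \int_I C_iC_jW\,dz&=\nu_i\delta_{ij}, &\qquad
  \nu_i&:=\frac{\pi\,2^{1-2\al}\,\Gamma(i+2\al)}{i!\,(i+\al)\,\Gamma(\al)^2}.
\end{alignat*}

For a non-zero polynomial $\tau$, put $W_\tau:=W/\tau^2$ and
\begin{equation}
  \label{eq:Ttau}
  T_\tau:=p\Big(D^2-2\frac{\tau'}{\tau}D+\frac{\tau''}{\tau}\Big)
  -(2\al+1)zD+(2\al-1)z\frac{\tau'}{\tau}.
\end{equation}
Since $pW'=-(2\al-1)zW$, an equivalent form is
\begin{equation}
  \label{eq:Ttau2}
  \tau\,T_\tau y=\tau\,Ty-2p\tau'y'+P\,(\tau'/W)'\,y.
\end{equation}

\begin{definition}[\cite{GGMM}]
  We call $T_\tau$ an \emph{exceptional Gegenbauer operator} if it has
  eigenpolynomials $\{\pi_i\}_{i\in\Nz}$ whose degrees include all but finitely
  many elements of $\Nz$. If, in addition, $\tau$ has no zeros on $I$ and the
  $\pi_i$ are complete in $\rL^2(I,W_\tau)$, we call them \emph{exceptional
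  Gegenbauer polynomials} with weight $W_\tau$.
\end{definition}

A single algebraic condition takes care of both the degrees and completeness.

\begin{lem}
  \label{lem:criterion}
  Let $\pi_i$, $i\in\Nz$, be non-zero polynomials with
  $T_\tau\pi_i=\lambda_i\pi_i$, and suppose that their linear span contains
  $\tau^2q$ for every polynomial $q$. Then $T_\tau$ is an exceptional Gegenbauer
  operator. If $\tau$ has no zeros on $I$, the $\pi_i$ are exceptional Gegenbauer
  polynomials with weight $W_\tau$.
\end{lem}

\begin{proof}
  Let $a=\deg\pi_i$ and $b=\deg\tau$. As in \cite{GGMM}, compare the coefficients
  of $z^{a+b}$ in $\tau T_\tau\pi_i=\lambda_i\tau\pi_i$:
  \begin{equation}
    \label{eq:lambdadeg}
    \lambda_i=-a(a-1)+2ab-b(b-1)-(2\al+1)a+(2\al-1)b=-(a-b)(a-b+2\al).
  \end{equation}
  The $\lambda_i$ are distinct, so the $\pi_i$ have distinct degrees. Every
  non-zero element of their span therefore has the degree of some $\pi_i$. Taking
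  $q=1,z,z^2,\dots$ shows that every degree from $2b$ on occurs.

  Now let $\tau$ have no zeros on $I$, so that $\rL^2(I,W_\tau)$ and $\rL^2(I,W)$
  consist of the same functions. If $F\in\rL^2(I,W_\tau)$ is orthogonal to all the
  $\pi_i$, then
  \[ \int_I Fq\,W\,dz=\int_I F\,\tau^2q\,W_\tau\,dz=0 \]
  for every polynomial $q$. Hence $F=0$, by the completeness of the $C_i$.
\end{proof}

\section{Exceptional Gegenbauer polynomials of the second kind}
\label{sec:xgegen}

Let $\bm=(m_1,\dots,m_n)\in\Nz^n$ and $\bt=(t_1,\dots,t_n)\in\R^n$. The parameter
$t_k$ is written $t_{m_k}$ in \cite{GGMM}. Indices may be repeated unless we say
otherwise. Introduce the polynomials
\[ \rho_{ij}(z):=\int_{-1}^z C_i(u)C_j(u)W(u)\,du,\qquad i,j\in\Nz, \]
and set
\[
  \bC_\bm:=(C_{m_1},\dots,C_{m_n})^\top,\qquad
  \cG_\bm:=(\rho_{m_km_\ell})_{k,\ell=1}^n,\qquad
  \cD:=\diag(t_1,\dots,t_n),
\]
\[
  \cR_\bm:=\cI+\cG_\bm\cD,\qquad \tau_\bm:=\det\cR_\bm,\qquad
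  \bQ_\bm:=\adj(\cR_\bm)\,\bC_\bm .
\]
Since $\cG_\bm(-1)=0$, we have $\tau_\bm(-1)=1$. Thus $\cR_\bm$ is invertible over
the rational functions, and the polynomial vector $\bQ_\bm$ is the unique solution
of
\begin{equation}
  \label{eq:system}
  \cR_\bm\bQ_\bm=\tau_\bm\bC_\bm .
\end{equation}

\begin{definition}[\cite{GGMM}]
  For $i\in\Nz$, the polynomial $C_{\bm;i}$ is the last entry of $\bQ_{(\bm,i)}$,
  where $(\bm,i)=(m_1,\dots,m_n,i)$ carries the parameters $(\bt,t_{n+1})$.
\end{definition}

The value of $t_{n+1}$ is irrelevant. It occurs only in the last column of
$\cR_{(\bm,i)}$, and this is the column that Cramer's rule replaces.

The following two theorems make up the main result of \cite{GGMM}.

\begin{thm}
  \label{thm:eigen}
  For all $\bm\in\Nz^n$ and $\bt\in\R^n$, the operator $T_{\tau_\bm}$ is an
  exceptional Gegenbauer operator, and
  \begin{equation}
    \label{eq:eigen}
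    T_{\tau_\bm}C_{\bm;i}=\lambda_i\,C_{\bm;i},\qquad i\in\Nz.
  \end{equation}
\end{thm}

\begin{thm}
  \label{thm:ortho}
  Let $m_1,\dots,m_n$ be distinct. Then $\tau_\bm$ has no zeros on $I$ if and only
  if
  \begin{equation}
    \label{eq:range}
    t_k>-\nu_{m_k}^{-1},\qquad k=1,\dots,n.
  \end{equation}
  In that case $\{C_{\bm;i}\}_{i\in\Nz}$ are exceptional Gegenbauer polynomials
  with weight $W_{\tau_\bm}$, and
  \begin{equation}
    \label{eq:norms}
    \int_I C_{\bm;i}\,C_{\bm;j}\,W_{\tau_\bm}\,dz=\delta_{ij}\cdot
    \begin{cases}
      \nu_i/(1+t_k\nu_i) & \text{if } i=m_k,\\
      \nu_i & \text{if } i\notin\{m_1,\dots,m_n\}.
    \end{cases}
  \end{equation}
\end{thm}

The exact degrees, also found in \cite{GGMM}, are not needed for either theorem.
We include them because they follow with little extra work.

\begin{prop}
  \label{prop:degrees}
  Let $m_1,\dots,m_n$ be distinct and $t_1,\dots,t_n$ non-zero. Then
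  $\deg\tau_\bm=2\sum_k(m_k+\al)$. The difference $\deg C_{\bm;i}-\deg\tau_\bm$
  equals $-i-2\al$ if $i\in\{m_1,\dots,m_n\}$, and $i$ otherwise.
\end{prop}

\subsection{Proof of theorems}

We establish the four observations of the Introduction in turn, and then combine
them. The subscript $\bm$ is dropped when only one tuple is in play. By an
\emph{extension} of $\bm$ we mean a tuple $\bk=(\bm,i_1,\dots,i_r)$, $r\ge0$, with
the parameters $(\bt,0,\dots,0)$.

\begin{lem}
  \label{lem:extend}
  If $\bk=(k_1,\dots,k_{n+r})$ is an extension of $\bm$, then $\tau_\bk=\tau_\bm$
  and $[\bQ_\bk]_\ell=C_{\bm;k_\ell}$ for all $\ell$.
\end{lem}

\begin{proof}
  The matrix $\cR_\bk$ is block lower triangular, with diagonal blocks $\cR_\bm$
  and $\cI$. So $\tau_\bk=\tau_\bm$, and the first $n$ entries of $\bQ_\bk$ form
  $\bQ_\bm$. Row $\ell$ of the system \eqref{eq:system} for $\bk$ now says that
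  $[\bQ_\bk]_\ell=F_{k_\ell}$, where
  \[ F_i:=\tau_\bm C_i-\sum_{j=1}^n t_j\,\rho_{im_j}[\bQ_\bm]_j . \]
  The special case $\bk=(\bm,i)$, $\ell=n+1$ shows that $F_i=C_{\bm;i}$.
\end{proof}

The remaining steps all start from
\begin{equation}
  \label{eq:rankone}
  \cG'=W\bC\bC^\top,\qquad\text{so that}\qquad
  \cR'\by=W(\bC^\top\cD\by)\,\bC\quad\text{for every vector }\by.
\end{equation}

\begin{prop}
  \label{prop:eigen}
  We have $T_\tau\bQ=\cL\bQ$, where
  $\cL:=\diag(\lambda_{m_1},\dots,\lambda_{m_n})$.
\end{prop}

\begin{proof}
  By Jacobi's formula, $\tau'=\tr(\adj(\cR)\,\cR')=W\bC^\top\cD\bQ$. Hence
  $\cR'\bQ=\tau'\bC$, and differentiating \eqref{eq:system} twice gives
  \[
    \cR\bQ'=\tau\bC',\qquad
    \cR\bQ''=\tau\bC''+\tau'\bC'-W(\bC^\top\cD\bQ')\,\bC .
  \]
  As $T\bC=\cL\bC$, it follows that
  \begin{equation}
    \label{eq:RTQ}
    \cR\,(T\bQ)=\tau\cL\bC+p\tau'\bC'-P(\bC^\top\cD\bQ')\,\bC .
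  \end{equation}
  Next, $(\lambda_j-\lambda_i)\rho_{ij}=P(C_iC_j'-C_i'C_j)$, because the two sides
  have the same derivative and vanish at $-1$. Since $\cL$ commutes with $\cD$,
  this gives
  \begin{equation}
    \label{eq:lagrange}
    \cR\cL-\cL\cR=P\,(\bC\bC'^{\top}-\bC'\bC^\top)\,\cD .
  \end{equation}
  Applying \eqref{eq:lagrange} to $\bQ$, we obtain
  \begin{equation}
    \label{eq:RLQ}
    \cR\cL\bQ=\tau\cL\bC-p\tau'\bC'+P(\bC'^{\top}\cD\bQ)\,\bC .
  \end{equation}
  Subtract \eqref{eq:RLQ} from \eqref{eq:RTQ} and use $\bC^\top\cD\bQ=\tau'/W$:
  \[ \cR\,(T\bQ-\cL\bQ)=2p\tau'\bC'-P\,(\tau'/W)'\,\bC . \]
  The matrix $\tau\cR^{-1}$ sends $\bC$ to $\bQ$ and $\bC'$ to $\bQ'$. Therefore
  \[ \tau\,(T\bQ-\cL\bQ)=2p\tau'\bQ'-P\,(\tau'/W)'\,\bQ, \]
  which is the claim, by \eqref{eq:Ttau2}.
\end{proof}

\begin{prop}
  \label{prop:span}
  For every polynomial $q$, the product $\tau^2q$ is a finite linear combination
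  of the $C_{\bm;i}$.
\end{prop}

\begin{proof}
  Define a polynomial vector and a polynomial by
  \[ \by:=\int_{-1}^z q\,\bQ\,W\,du,\qquad f:=\tau q+\bC^\top\cD\by . \]
  Passing to an extension of $\bm$ does not change $f$, by Lemma~\ref{lem:extend}
  and because the new diagonal entries of $\cD$ are zero. Choose an extension with
  enough indices that $f=\ba^\top\bC$ for a constant vector $\ba$. By
  \eqref{eq:rankone} and \eqref{eq:system},
  \[ (\cR\by)'=W(\bC^\top\cD\by)\,\bC+Wq\tau\,\bC=Wf\,\bC=(\cG\ba)' . \]
  Both $\cR\by$ and $\cG\ba$ vanish at $-1$, so they are equal. Using
  $\cR^\top\cD=\cD\cR$, we find
  \[
    \tau f=\ba^\top\cR\bQ=\ba^\top\bQ+(\cG\ba)^\top\cD\bQ
    =\ba^\top\bQ+\by^\top\cD\cR\bQ=\ba^\top\bQ+\tau\,\bC^\top\cD\by .
  \]
  Thus $\tau^2q=\ba^\top\bQ$, and the entries of $\bQ$ are among the $C_{\bm;i}$
  by Lemma~\ref{lem:extend}.
\end{proof}

\begin{prop}
  \label{prop:gram}
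  Let $m_1,\dots,m_n$ be distinct. Then $\tau$ has no zeros on $I$ if and only if
  \eqref{eq:range} holds, and in that case
  \begin{equation}
    \label{eq:gram}
    \int_I\bQ\bQ^\top W_\tau\,dz=\diag\big(\nu_{m_k}^{-1}+t_k\big)^{-1}.
  \end{equation}
\end{prop}

\begin{proof}
  For $-1<z\le1$ the matrix $\cG(z)$ is positive definite, since it is the Gram
  matrix of linearly independent polynomials on $[-1,z]$. On this interval the
  symmetric matrix $\cM:=\cG^{-1}+\cD$ satisfies
  \[
    \cR=\cG\cM,\qquad
    \cM'=-W(\cG^{-1}\bC)(\cG^{-1}\bC)^\top\le0,\qquad
    \cM(1)=\diag\big(\nu_{m_k}^{-1}+t_k\big).
  \]
  If \eqref{eq:range} holds, then $\cM(z)\ge\cM(1)>0$. So
  $\tau=\det\cG\,\det\cM>0$ on $(-1,1]$, while $\tau(-1)=1$.

  Conversely, suppose that $\tau$ has no zeros on $I$. Then
  $\cM^{-1}=\cR^{-1}\cG$ extends smoothly to $I$ and vanishes at $-1$. Its
  derivative is
  \[
    -\cM^{-1}\cM'\cM^{-1}=W(\cR^{-1}\bC)(\cR^{-1}\bC)^\top=\bQ\bQ^\top W_\tau .
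  \]
  Integration over $I$ gives \eqref{eq:gram}. The diagonal entries on the left of
  \eqref{eq:gram} are non-negative, so \eqref{eq:range} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eigen}]
  Apply Proposition~\ref{prop:eigen} to the extension $(\bm,i)$. By
  Lemma~\ref{lem:extend}, the last entry of the resulting identity is
  \eqref{eq:eigen}. Evaluating the system \eqref{eq:system} for $(\bm,i)$ at $-1$
  gives $C_{\bm;i}(-1)=C_i(-1)\ne0$. Together with Proposition~\ref{prop:span},
  this verifies the hypotheses of Lemma~\ref{lem:criterion}, so $T_{\tau_\bm}$ is
  exceptional.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ortho}]
  The equivalence is part of Proposition~\ref{prop:gram}. If \eqref{eq:range}
  holds, the second part of Lemma~\ref{lem:criterion} shows that the $C_{\bm;i}$
  are exceptional Gegenbauer polynomials. Given $i$ and $j$, take an extension of
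  $\bm$ that has distinct entries and contains both. By Lemma~\ref{lem:extend},
  relation \eqref{eq:norms} is an entry of \eqref{eq:gram} for this extension.
\end{proof}

It remains to derive the supplementary degree formulas.

\begin{proof}[Proof of Proposition~\ref{prop:degrees}]
  Put $x_k=m_k+\al$, and let $\kappa_k$ be the leading coefficient of $C_{m_k}$.
  The leading term of $[\cR]_{k\ell}$ is
  \[
    (-1)^{\al-\frac12}\,\frac{\kappa_k\kappa_\ell\,t_\ell}{x_k+x_\ell}\,
    z^{x_k+x_\ell}.
  \]
  The $x_k$ are distinct and positive, so the Cauchy determinant
  $\det\big(1/(x_k+x_\ell)\big)$ is non-zero. Hence $\deg\tau=2\sum_kx_k$.

  Let $d=\deg C_{\bm;m_k}-\deg\tau$. By Lemma~\ref{lem:extend},
  $C_{\bm;m_k}=[\bQ]_k$ is the determinant of $\cR$ with column $k$ replaced by
  $\bC$. Since $\deg C_{m_\ell}=x_\ell-\al$, this gives $d\le-x_k-\al<0$. By
  \eqref{eq:lambdadeg}, $d$ is either $m_k$ or $-m_k-2\al$, so it is the latter.
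  For $i\notin\{m_1,\dots,m_n\}$, apply this result to the last entry of
  $\bQ_{(\bm,i)}$ with $t_{n+1}=1$. We get
  $\deg C_{\bm;i}=\deg\tau_{(\bm,i)}-i-2\al=\deg\tau_\bm+i$.
\end{proof}

\section{An example}
\label{sec:example}

Take $\al=\frac12$ and $\bm=(0,1)$. Then $W=1$, $\bC=(1,z)^\top$, and
\begin{gather*}
  \cG=\begin{pmatrix} z+1 & \frac12(z^2-1)\\[2pt]
                      \frac12(z^2-1) & \frac13(z^3+1)\end{pmatrix},\qquad
  \tau=1+t_1(z+1)+\frac{t_2}{3}(z^3+1)+\frac{t_1t_2}{12}(z+1)^4,\\
  C_{\bm;0}=1+\frac{t_2}{6}(z+1)^2(2-z),\qquad
  C_{\bm;1}=z+\frac{t_1}{2}(z+1)^2 .
\end{gather*}
Here $\cM(1)=\diag(\frac12+t_1,\frac32+t_2)$. So $\tau$ has no zeros on $I$ exactly
when $t_1>-\frac12$ and $t_2>-\frac32$, and the squared norms of these two
polynomials are then $(\frac12+t_1)^{-1}$ and $(\frac32+t_2)^{-1}$.

For $t_2=0$ the tuple is an extension of $(0)$, and $\tau=1+t_1(z+1)$. With $q=1$,
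the proof of Proposition~\ref{prop:span} produces $f=(1+2t_1)+2t_1z$. The same
coefficients expand $\tau^2$ in the deformed family:
\[
  \big(1+t_1(z+1)\big)^2=(1+2t_1)\,C_{\bm;0}+2t_1\,C_{\bm;1}.
\]

\end{document}
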